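\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Lattice Orbifolds at $d=48$ are not Extremal}
\author{Claude}
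\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any even unimodular lattice of rank $48$ and orbifold its vertex operator algebra by any finite group of lifted lattice automorphisms, with any discrete torsion. We prove that the weight two space of the result has dimension divisible by $3$. No such orbifold is therefore extremal. For these orbifolds this establishes the $3$-primary part of a conjecture of Lin and Pei, without assuming the Stolz--Teichner conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vertex operator algebra (VOA) of central charge $c=24k$ is extremal if all its states of weight at most $k$ are Virasoro descendants of the vacuum \cite{Hoe}. Witten proposed these VOAs as duals of pure gravity in three dimensions \cite{Wit}. The moonshine module $V^\natural$ is an example with $k=1$. For $k>1$ no example is known, and no value of $k$ has been excluded. The first open case is $c=48$, where one asks for
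\[
\dim V_{(1)}=0\ ,\qquad \dim V_{(2)}=1\ .
\]

Gem\"unden and Keller searched for such VOAs among orbifolds of lattice VOAs. With cyclic groups acting on the known extremal lattices they reached $\dim V_{(2)}=48$ \cite{GK1}, and the non-abelian groups they tried did no better \cite{GK2}. This left open whether another lattice or a larger group could succeed. At higher central charge, large groups can remove all primaries of weight below four. Keller, Roberts and Roberts showed this at $c=128$ assuming that an anomaly vanishes \cite{KRR}, and Ji and Tian gave non-chiral examples \cite{JT}. We show that at $c=48$ no lattice and no group can succeed.

Let $L$ be a positive definite even unimodular lattice. A \emph{lift} is an automorphism of $V_L$ that lifts an isometry of $L$, in a standard or non-standard way. If $L$ has no roots, every automorphism of $V_L$ is a lift \cite{DN}. As in \cite{GK1}, \emph{tame} means simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. A \emph{lattice orbifold} is a tame holomorphic conformal extension of $V_L^G$, where $G$ is a finite group of lifts.

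\begin{thm}\label{thmmain}
Every lattice orbifold $W$ of central charge $48$ satisfies
\[
\dim W_{(2)}\equiv 0 \pmod 3\ .
\]
In particular $W$ is not extremal.
\end{thm}

This is the case $k=2$ of the following result.

\begin{thm}\label{thmgen}
Let $W\supset V_L^G$ be a lattice orbifold of central charge $24k$ with $3\nmid k$. Suppose that $k\le 2$, or that the image of $G$ in $\Aut(L)$ has no element of order $9$. Then $3$ divides $\dim W_{(k)}$.
\end{thm}

For $k\ge4$ a lattice orbifold fails to be extremal for a simple reason: the Heisenberg modes give three $O(24k)$-invariant states of weight four, and the Virasoro algebra gives two. So $c=72$ is now the only multiple of $24$ beyond the moonshine module at which an extremal lattice orbifold could exist.

We recall what was known about such congruences. Borcherds proved that $24$ divides $\dim (V_L)_{(k)}$ \cite{Bor}. Hopkins explained this by lifting theta functions to topological modular forms \cite{Hop}; see also \cite{GKMP}. Lin and Pei observed that the Stolz--Teichner conjecture predicts $12\mid k\dim V_{(k)}$ for every holomorphic VOA, which would exclude extremal VOAs at $c=48$ and $72$ \cite{LP}. They checked the prediction on Schellekens' list and on the examples of \cite{GK1,GK2}.

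We do not prove their conjecture in general, and the existence of an extremal VOA at $c=48$ of some other origin remains open. We also do not treat the prime $2$, which is the one needed at $c=72$, or groups that preserve no Cartan subalgebra of $(V_L)_{(1)}$.

The proof evaluates the character at $j=0$, which is the supersingular point in characteristic $3$. There we compare twisted trace functions with characters of classes in Morava $E$-theory. The use of $E$-theory for orbifold genera goes back to Ando and French \cite{AF} and to Ganter \cite{Gan}. For free fermions the required classes are Euler classes. The difficulty is that a lattice with a group action is in general not related to free fermions by any orbifold. We overcome this one sector at a time, by tensoring with an auxiliary lattice VOA whose trace functions are $3$-adically almost constant.

\section{Orbifolds and Anomalies}\label{s:orb}

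From now on $V$ is tame and holomorphic with $24\mid c$. We identify $\C$ with the completed algebraic closure of $\Q_3$, with valuation ring $\cO$ and maximal ideal $\fm$. Put $e(t)=e^{2\pi it}$ and $\rho=e(1/3)$. Let $\cE=\C/(\Z+\rho\Z)$, and let $C\subset \mathrm{SL}_2(\Z)$ be the group of order $3$ fixing $\rho$. It acts on $\cE$.

\subsection{Twisted trace functions}

Let a finite group $G$ act on $V$. If the action is not faithful, all data are pulled back from its image. The VOA $V^G$ is tame, by \cite{CM} for solvable $G$ and by \cite{Rie} in general. The twisted modules $V(g)$ generate a category $\mathrm{Vec}_G^\omega$, and the module category of $V^G$ is its Drinfeld centre \cite{DNR,GR}.

We regard the \emph{anomaly} $\omega=\omega_V$ as a map $BG\to K(\Z,4)$. It is compatible with restriction and with conjugation in $\Aut(V)$, and it is additive under tensor products. On a cyclic group of order $m$ its class is the type, that is, $m^2$ times the conformal weight of the twisted module, modulo $m$ \cite{EG}.

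A \emph{pair} $y=(g,h)$ will always mean a commuting pair. We view it as a $G$-bundle on $\cE$, or as a homomorphism from $\Lambda=(\Z/m)^2$ to $G$ for sufficiently divisible $m$. Inflation from $(\Z/m)^2$ to $(\Z/m^2)^2$ is zero on $H^4(-,\Z)$, so $\omega$ becomes trivial on $\Lambda$. A \emph{marking} of $y$ is a trivialization. The markings form a torsor under $\varinjlim H^2(\Lambda,\Q/\Z)=\Q/\Z$. A marking makes the projective action of $\Lambda$ on $V(g)$ linear, and so defines
\[
T_V(y;\tau)=\tr_{V(g)}h\,q^{L_0-c/24}\ ,\qquad T_V(y):=T_V(y;\rho)\ .
\]
We suppress markings in the notation. A trivialization of $\omega$ on $G$ marks all pairs at once.

\begin{thm}[\cite{DLM,DNR,EG}]\label{thm:orb}
Changing the marking by $t\in\Q/\Z$ multiplies $T_V$ by $e(t)$. The function $T_V$ is invariant under conjugation of marked pairs and multiplicative under tensor products. It satisfies $T_V(y\gamma;\tau)=T_V(y;\gamma\tau)$ for $\gamma\in \mathrm{SL}_2(\Z)$, and the corresponding law holds with insertions. Every tame holomorphic extension of $V^G$ has character
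\[
\frac1{|G'|}\sum_{y\text{ in }G'}T_V(y;\tau)
\]
for some subgroup $G'\le G$ and some trivialization of $\omega$ on $G'$.
\end{thm}

Call a pair \emph{regular} if its entries have order prime to $3$, and a \emph{$3$-pair} if they have $3$-power order. Every pair factors uniquely as $ax$, where $a$ is regular and $x$ is a $3$-pair commuting with $a$. Markings factor in the same way.

\begin{lem}\label{lem:int}
We always have $T_V(y)\in\cO$. Suppose that $\omega$ is trivialized on $G$, that $a$ is regular, and that $P_0$ is a $3$-subgroup commuting with $a$. Then
\[
\frac1{|P_0|}\sum_{x\text{ in }P_0}T_V(ax)\in\cO\ ,\qquad T_V(ax)\equiv T_V(a)\pmod\fm\ .
\]
\end{lem}

\begin{proof}
A weakly holomorphic modular function whose expansions at all cusps have algebraic integer coefficients is integral over $\Z[j]$. Its value at $\rho$ is then in $\cO$. This applies to $T_V(y;\tau)$. It also applies to the average, which is the sum over conjugacy classes of $x_1\in P_0$ of the graded trace of $a_2$ on $V(a_1x_1)^{C_{P_0}(x_1)}$. A modular transformation of the average only changes $a$.

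The expansion of $T_V(a_1x_1,a_2x_2;\tau)-T_V(a_1x_1,a_2;\tau)$ at $\infty$ has coefficients in $\fm$. So this function vanishes on one component of the special fibre of the Katz--Mazur model of $Y(m)$ over $\cO$. Every component contains all supersingular points \cite[Theorem 13.7.6]{KM}. Hence its values on $\mathrm{SL}_2(\Z)\rho$ lie in $\fm$. Now apply the $S$-transformation and remove $x_1$ in the same way.
\end{proof}

\subsection{Sectors}

The group $G\times C$ acts on marked pairs, by conjugation and through $\mathrm{SL}_2(\Z)$. This action preserves $T_V(y)$.

\begin{defn}
A \emph{sector} $(a,P)$ consists of a regular pair $a$ and a finite $3$-group $P$, with a homomorphism $P\to G\times C$ whose image fixes $a$. Write $P_0$ for the kernel of $P\to C$. The sector is \emph{fixed} if $P\to C$ is onto. The \emph{sector function} is
\[
f_V(x)=T_V(ax)\ ,\qquad x\text{ a marked pair in }P_0\ .
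\]
\end{defn}

Here we choose the prime-to-$3$ marking of $a$ once. Another choice multiplies $f_V$ by a root of unity, and the $3$-group $P$ preserves every choice. To a sector we attach the groups
\[
A=(\Z/N)^2\ ,\qquad H=A\rtimes P\ ,\qquad H_0=A\times P_0\ ,
\]
where $P$ acts on $A$ through $C$. The integer $N$ is prime to $3$, and we may always replace it by a multiple prime to $3$. The group $H$ acts on $V$, with the standard basis of $A$ acting as $a$.

\begin{lem}\label{lem:red}
Let $\omega$ be trivialized on $G$. Suppose that $|P_0|^{-1}\sum_x f_V(x)\in\fm$ for every fixed sector. Then $|G|^{-1}\sum_yT_V(y)\in\fm$.
\end{lem}

\begin{proof}
The $3$-local Burnside ring of $G\times C$ has an idempotent $\sum_Pc_P[(G\times C)/P]$ whose mark at every $3$-subgroup is $1$ \cite{Dr1}. Here $P$ runs over $3$-subgroups and $c_P\in\Z_{(3)}$. Write $y=ax$ and insert the mark at $\langle x\rangle$. This gives
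\[
\frac1{|G|}\sum_yT_V(y)=\sum_Pc_P\,\frac3{|P|}\sum_{x\text{ in }P_0}\ \sum_{a\text{ fixed by }x}T_V(ax)\ .
\]
Split the regular pairs into $P$-orbits. The right side becomes a $\Z_{(3)}$-combination of the numbers $3|P|^{-1}\sum_xf_V(x)$ attached to sectors. For fixed sectors these lie in $\fm$ by assumption. For the others they lie in $3\cO$ by Lemma~\ref{lem:int}.
\end{proof}

\subsection{Changing the lattice}

The next result is an instance of finite group T-duality, as used in \cite{JF}.

\begin{prop}\label{prop:change}
Let $L$ and $L'$ be even unimodular lattices in the same rational space. Let $(a,P)$ be a sector for $V_L$ in which $H$ acts by lifts of isometries preserving $L'$. Then there is a finite group $K$ acting on $V_{L'}$ by lifts of the same isometries, with a surjection $K\to H$ whose kernel $B$ lies in $\Hom(L'/(L\cap L'),\C^*)$. The anomaly of $K$ is identified with the inflation of that of $H$, and
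\begin{equation}\label{eq:change}
f_{V_L}(x)=\frac1{|B_3|\,|(B')^x|}\sum_{\tilde x}\ \sum_{\tilde a\in\cA^{\tilde x}}T_{V_{L'}}(\tilde a\tilde x)\ .
\end{equation}
Here $B=B_3\times B'$ is the splitting into the $3$-part and the rest, and $\cA$ is the set of regular pairs in $K$ over $a$. The pair $\tilde x$ runs over the pairs above $x$ in a Sylow $3$-subgroup $Q$ of the preimage of $P$.
\end{prop}

\begin{proof}
Restrict the elements of $H$ to $V_{L\cap L'}$, and extend them to $V_{L'}$ in all possible ways. This gives an extension $\Gamma$ of $H$ by $\Hom(L'/(L\cap L'),\C^*)$. We may assume that $H$ acts faithfully on the common subalgebra, by tensoring everything with $(V^\natural)^{\otimes H}$. The trace functions of this factor are non-zero and cancel at the end.

Now $V_L^H$ is a conformal extension of $V_{L'}^\Gamma$. By \cite[Theorem 1]{EG}, see also \cite{DS}, it is described by subgroups $B\trianglelefteq K\le\Gamma$ and an identification of $\omega|_K$ with the inflation of a cocycle $\omega'$ on $K/B$. Its modules are the $\omega'$-twisted conjugation-equivariant bundles on $K/B$. Restriction to $V_{L'}^K$ is pullback of bundles along $K\to K/B$.

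The subcategory $\mathrm{Rep}(H)\subset\mathrm{Rep}(\Gamma)$ embeds fully in the modules of $V_L^H$, so $K/B$ maps onto $H$. Comparing global dimensions gives $K/B=H$, and hence $\omega'=\omega_{V_L}$. The character of a module is the average over pairs of $T$ times the character of its bundle. Therefore
\[
T_{V_L}(y)=\frac1{|B|}\sum_{\tilde y\text{ over }y}T_{V_{L'}}(\tilde y)\ .
\]
Write $\tilde y=\tilde a\tilde x$. The preimage of $P$ is $B'\rtimes Q$. So $\tilde x$ is $B'$-conjugate to exactly one pair in $Q$, and it has $|B'|/|(B')^x|$ conjugates. This gives \eqref{eq:change}.
\end{proof}

\section{Topological Trace Functions}\label{s:top}

This section collects the homotopy theory we use. Let $E$ be the Morava $E$-theory of the reduction of $\cE$, which is the supersingular curve over $\overline{\mathbb F}_3$.

\begin{enumerate}
\item The group $C$ acts on $E$ by $E_\infty$ maps, and there is an $E_\infty$ map $\mathit{tmf}\to E^{hC}$ \cite{TMF}. The discriminant $\Delta\in\pi_{24}E$ is an invariant unit. The curve $\cE$ defines a $C$-invariant local homomorphism $\pi_0E\to\cO$.
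\item The string orientation gives a map $K(\Z,4)\to BGL_1(\mathit{tmf})$ \cite{AHR,ABG}. So a group $P$ over $C$ and a map $\omega:BP\to K(\Z,4)$ define a local system $E^\omega$ on $BP$. For a spin representation $U$ of real dimension $d$ there is a natural equivalence
\begin{equation}\label{eq:thom}
S^U\wedge E\simeq\Sigma^dE^{\lambda(U)}\ ,\qquad\lambda=p_1/2\ .
\end{equation}
Over the classifying space of a torus, the string Thom class is given by the product of Weierstrass $\sigma$-functions of the weights \cite{AHS}.
\item There are $K(2)$-local transfers along all homomorphisms of finite groups, compatible with base change \cite{HL}. On Hopkins--Kuhn--Ravenel characters they are given by summation over the groupoid of lifts of a pair \cite{HKR,Gan,Lur}.
\item The period of $E^{hC}$ is exactly $18$ (Hopkins--Miller; see \cite{HMS}). So an element of $\pi_dE^{hC}$ can be a unit in $\pi_*E$ only if $18\mid d$.
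\end{enumerate}

Let $P$ be a $3$-group over $C$, and let $\alpha\in\pi_d(E^\omega)^{hP}$ with $24\mid d$. The \emph{character} of $\alpha$ at a marked pair $x$ in $P_0$ is defined as follows. Restrict $\alpha$ to $\Lambda=(\Z/3^i)^2$, remove the twist using the marking, and divide by $\Delta^{d/24}$. The result lies in $E^0(B\Lambda)$, the ring of functions on the scheme of homomorphisms from $\Lambda^\vee$ to the formal group. Evaluate it at the $\cO$-point given by the tautological $\Lambda$-bundle on $\cE$.

\begin{defn}
Let $R^d(P,\omega)$ be the $\cO$-span of these characters. A sector function $f_V$ is \emph{topological} if $f_V\in R^{-2c}(P,\omega_V)$.
\end{defn}

\begin{lem}\label{lem:R}
The spaces $R^d(P,\omega)$ are closed under products, with $d$ and $\omega$ additive. Moreover:
\begin{enumerate}
\item[(a)] If $Q\le P$ and $f\in R^d(Q,\omega)$, then the transfer $x\mapsto\sum_pf(p^{-1}x)$ lies in $R^d(P,\omega)$. The sum is over those $p\in P/Q$ for which $p^{-1}x$ is a pair in $Q$, where $P$ acts by conjugation and through $C$.
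\item[(b)] If $Q\to P$ is onto with kernel $B$, and $f\in R^d(Q,\omega)$ with $\omega$ inflated from $P$, then the average $x\mapsto|B|^{-1}\sum_{\tilde x\text{ over }x}f(\tilde x)$ lies in $R^d(P,\omega)$.
\item[(c)] If $f\in R^0(P,0)$ and $f(1)\notin\fm$, then $f^{-1}\in R^0(P,0)$.
\item[(d)] If $P\to C$ is onto, $f\in R^d(P,0)$ and $9\nmid d$, then $|P_0|^{-1}\sum_xf(x)\in\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), apply (3) after base change to $B\Lambda$, where the twist is trivialized. For (c), the rings $E^0(B\Lambda)$ are local, so $f$ is constant modulo $\fm$. Its finitely many values are thus units, and $f^{-1}$ is a polynomial in $f$ over $\cO$. For (d), apply (b) to $P\to C$ and use (4).
\end{proof}

\section{Free Fermions}\label{s:ferm}

Let $24\mid n$ and $F=V_{D_n^+}$. We write $D_Y^+$ and $F_Y$ when the coordinates are indexed by a set $Y$. The group $\mathrm{Spin}(2n)$ acts on $F$. The kernel has order two and acts by $-1$ on $U=\C^n$.

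Inside the preimage of $U(n)$, let $\T$ be the diagonal torus and $\T_f$ its torsion subgroup. Let $\cW=\T_f.S_n$ be the preimage of the monomial matrices whose non-zero entries are roots of unity. This group is locally finite, so $\omega_F$ is defined on it.

\begin{thm}\label{thm:ferm}
Let $(a,P)$ be a sector for $F$ in which $H$ acts through a homomorphism to $\cW$. Then $f_F$ is topological.

If the sector is fixed, then $f_F=\kappa\epsilon+t$. Here $\kappa\in\cO^*$, the function $t$ is a transfer from $P_0$, and $\epsilon$ is the character of the Euler class $S^0\to S^{U^A}$ under an equivalence $S^{U^A}\wedge E\simeq\Sigma^{2n}E^{\omega_F}$ over $BP$.
\end{thm}

The main task is to show that the VOA and the string orientation assign the same phases to marked pairs.

\subsection{The anomaly}

\begin{lem}\label{lem:anom}
The classes $\omega_F$ and $\lambda(U)$ agree on $\T_f$, and their $3$-primary parts agree on $\cW$. Fix an identification of the latter. If $J\subset\cW$ is a finite abelian $3$-group and $g\in U(n)$ conjugates $J$ into $\T$, then conjugation by $g$ respects this identification.
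\end{lem}

\begin{proof}
Every cyclic subgroup is conjugate into $\T$. If $e(v)$ has order $m$, its twisted module is the Fock space of $D_n^++v$. So both classes equal $(mv,mv)/2$ modulo $m$. The group $H^4(\T_f,\Z)$ consists of $\hat\Z$-valued quadratic forms, and it is detected on cyclic subgroups. At $3$, the other terms of degree four in the spectral sequence for $\cW$ are
\[
H^2(S_n,\Z_3^n)=H^2(S_{n-1},\Z_3)=0\ ,\qquad H^4(S_n,\Z)_{(3)}=\Z/3\ .
\]
The last group is detected on a $3$-cycle. This proves the first claim.

The failure of the last claim is a class in $H^2(J,\Q/\Z)$, that is, an alternating form $\beta_J$. Two choices of $g$ differ by an element of $\cW$ and an element of the centralizer of $J$. The centralizer is a product of unitary groups and has no non-trivial finite quotient. Hence $\beta_J$ is independent of $g$. It is compatible with restriction and with conjugation in $\cW$.

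On each orbit $O$ of $J$ on the coordinates, the image of $J$ and the scalars $\mu_{3^\infty}$ generate a group $\mu_{3^\infty}\times J_O$, with $J_O$ acting regularly. Let $J'\supset J$ be the product of these groups. The forms $\beta$ define an alternating form on $J'$, which factors through $\prod_OJ_O$. Write each $J_O$ as a product of cyclic groups. Inverting any one cyclic factor is realized by conjugation in $\cW$. An alternating form on a $3$-group that is invariant under all these inversions is trivial.
\end{proof}

\subsection{The phases}

A pair in $\T_f$ is a torsion point $y$ of $\cE\otimes D_n$, with coordinates $y_i\in\cE$. Let $\cL$ be the theta line bundle of $D_n$. For $\delta\in\cE[2]$ it has a section $\vartheta_\delta$ with divisor $\sum_i\{y_i=\delta\}$, namely a product of $n$ Jacobi theta functions divided by $\eta^n$. With the usual signs, the theta function of $D_n^+$ divided by $\eta^n$ is $\frac12\sum_\delta\vartheta_\delta$.

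The element $e(w)$ acts on the Fock space of $D_n^++v$ by $e((w,\cdot))$, times a scalar fixed by the marking. So a marking of $y$ defines an isomorphism $\nu:\cL_y\to\C$ with
\begin{equation}\label{eq:four}
T_F(y)=\tfrac12\sum_\delta\nu(\vartheta_\delta(y))\ .
\end{equation}
Up to a root of unity, $\nu(\vartheta_\delta(y))$ is the product of the Siegel functions at the points $y_i-\delta$. At a non-zero point of order prime to $3$, the Siegel function is a unit of $\cO$ \cite{KL}. The group $C$ fixes $\vartheta_0$ and permutes the other three sections cyclically.

The Thom module of $U$ over $B\T$ is the completion of $\cL^{-1}$, with Euler class $\vartheta_0$. By Lemma~\ref{lem:anom} and \eqref{eq:thom}, a marking of a $3$-pair $x$ gives a Thom class. It therefore gives a second isomorphism $\nu':\cL_x\to\C$. We normalize $\nu'$ by a root of unity so that it agrees with $\nu$ at the trivial pair.

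Write $\cP_{y,y'}=\cL_{y+y'}\cL_y^{-1}\cL_{y'}^{-1}$ for the fibres of the Poincar\'e bundle. They are bimultiplicative in $y$ and $y'$. In particular $\cP_{y,y'}$ is canonically trivial when $y$ and $y'$ have coprime orders.

\begin{lem}\label{lem:phase}
We have $\nu=\nu'$ on marked $3$-pairs. If $a$ is regular and $x$ is a $3$-pair, then $\nu$ induces the canonical trivialization of $\cP_{a,x}$.
\end{lem}

\begin{proof}
Let $S$ be a torus with two homomorphisms to powers of $\T$, and suppose that the two pullbacks of the quadratic form agree. Then the pullbacks of $\cL$ are canonically isomorphic. The pullbacks of the anomaly to the torsion subgroup $S_f$ are also isomorphic, uniquely so because $H^2(S_f,\Q/\Z)=0$. We claim:
\begin{equation}\label{eq:star}
\text{both $\nu$ and $\nu'$ are compatible with these isomorphisms.}\tag{$*$}
\end{equation}
For $\nu'$ this is the description of the Thom class by $\sigma$-functions. For $\nu$, the discrepancy is a function $b(g,h)$ on $S_f\times S_f$. It is multiplicative in $h$, because it compares two identifications of the central extensions of $S_f$ that act on the two $g$-twisted modules. The $S$-transformation shows that it is also multiplicative in $g$. A bimultiplicative function on a divisible torsion group is trivial, so \eqref{eq:star} holds.

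Changing a marking by $t\in\Q_3/\Z_3$ multiplies $\nu$ by $e(t)$. It multiplies $\nu'$ by some character $e'(t)$, which comes from $K(\Z,3)\to GL_1(E)$. Let $m=3^i$ kill $x$ and $x'$. The two isomorphisms
\[
\cP_{x,x'}^{m}\cong\cP_{mx,x'}=\C\ ,\qquad \cP_{x,x'}^{m}\cong\cP_{x,mx'}=\C
\]
differ by the Weil pairing of $x$ and $x'$. By \eqref{eq:star} they come from two markings, and these are the same two markings for $\nu$ and for $\nu'$. If the markings differ by $t$, then $e(t)$ and $e'(t)$ both equal the Weil pairing. As the Weil pairing takes every value in $\mu_{3^\infty}$, we get $e=e'$.

Thus $\varphi=\nu/\nu'$ is a function of $x$ alone. By \eqref{eq:star},
\[
\varphi(mx)=\varphi(x)^{m^2}\ ,\qquad \varphi(x+x')\varphi(x-x')=\varphi(x)^2\varphi(x')^2\ .
\]
So $\varphi$ is a quadratic form on a divisible $3$-torsion group, with values in $\mu_{3^\infty}$. It is therefore trivial.

For the last claim, \eqref{eq:star} shows that the $m$-th power of the induced trivialization is the canonical one whenever $m$ kills $a$ or kills $x$. We can choose two coprime such $m$.
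\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferm}]
Let $b\in\cE$ be non-zero, of order $m$ prime to $3$. It extends uniquely to a torsion point of the universal deformation. On the formal group, take an $m$-th root of a function with divisor $m(0)-m(-b)$. This is a coordinate $\xi_b$ over $\pi_0E$, unique up to a constant unit. The group $C$ permutes these coordinates as it permutes the points $b$. Under the canonical trivialization of $\cP_{a,z}$ along the formal group, comparing divisors gives
\begin{equation}\label{eq:shift}
\vartheta_\delta(a+z)=\kappa_\delta\,\vartheta_0(z)\prod_{a_i\ne\delta}\xi_{a_i-\delta}(z_i)^{-1}\ .
\end{equation}
The constant $\kappa_\delta$ is a unit, because the Siegel functions involved are units.

Decompose $U=\bigoplus_bU_b$ under $A$, indexing the characters by points $b\in\cE$. Thus $U_0=U^A$. For $b\ne\delta$, the coordinate $\xi_{b-\delta}$ is a complex orientation, and it gives an equivalence $S^{U_b}\wedge E\simeq E$ over $BP_0$. Dividing \eqref{eq:thom} by these equivalences, we obtain
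\begin{equation}\label{eq:thomdelta}
S^{U_\delta}\wedge E\simeq\Sigma^{2n}E^{\omega_F}\qquad\text{over }BP_0\ .
\end{equation}
Let $\epsilon_\delta$ be the character of the Euler class of $U_\delta$.

To evaluate $\epsilon_\delta(x)$, conjugate $a$ into $\T$ once, and then conjugate $x$ into $\T$ within the centralizer of $a$. This centralizer is connected, so it preserves the marking of $a$. Lemmas~\ref{lem:anom} and~\ref{lem:phase} and equation \eqref{eq:shift} give $\kappa_\delta\epsilon_\delta(x)=\nu(\vartheta_\delta(a+x))$. By \eqref{eq:four},
\[
f_F=\tfrac12\sum_\delta\kappa_\delta\epsilon_\delta\ .
\]
This proves the theorem if $P=P_0$.

Now let the sector be fixed. Then $P$ permutes the three terms with $\delta\neq0$ cyclically, so their sum is a transfer from $P_0$. Also $P/P_0$ permutes the $U_b$ with $b\ne0$ freely, so $U=U_0\oplus\Ind_{P_0}^PU'$. Since $P$ acts on $E$ by $E_\infty$ maps, we can take the multiplicative norm of $S^{U'}\wedge E\simeq E$. It is an equivalence $S^{\Ind U'}\wedge E\simeq E$ over $BP$. Its restriction to $BP_0$ is the product of three conjugates, which is the equivalence used above up to a constant unit. So for $\delta=0$ the equivalence \eqref{eq:thomdelta} extends over $BP$, up to a constant unit.
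\end{proof}

\section{Orbifolds of Lattice VOAs}\label{s:lat}

In this section $(a,P)$ is a fixed sector for $V_L$, and $H$ acts by lifts. For a finite set $Y$ with a group action, $\Q^Y$ carries the standard form. A \emph{virtual permutation module} is a difference of permutation modules in the rational representation ring. The algebraic lemmas we need are in Appendix~\ref{app}.

\subsection{Reduction to fermions}

\begin{prop}\label{prop:stable}
Suppose that there is an $H$-equivariant isometry $(L\otimes\Q)\perp\Q^Z\cong\Q^Y$ for some finite $H$-sets $Y$ and $Z$. Then $f_{V_L}$ is topological.
\end{prop}

\begin{proof}
Add the same set to $Y$ and $Z$, so that $H$ acts on $Z$ by even permutations, $Y$ has a fixed point, and $24$ divides $|Z|$. Let $D=\mu_3^{Z/A}$ act on $U=\C^Z$ by one scalar on each $A$-orbit, and put $\hat P=D\rtimes P$. The determinant of $A\rtimes\hat P$ on $U$ has odd order, so this group maps to $\cW$ and acts on $F_Z$. Letting $D$ act trivially on $V_L$, we get a fixed sector $(a,\hat P)$ for $V_L\otimes F_Z$.

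Apply Proposition~\ref{prop:change} to $L\oplus D_Z^+$ and $D_Y^+$. The finite group $K$ acts on $F_Y$ by lifts of permutations, so after conjugation it lies in the image of $\cW$. Since $Y$ has a fixed point, no commutator in the preimage of $K$ acts by $-1$ on $\C^Y$. Hence each $\tilde a\in\cA$ has four lifts to pairs in $\cW$. The $3$-group $Q_{\tilde a}$ lifts uniquely and fixes one of them. So Theorem~\ref{thm:ferm} applies to the sector $(\tilde a,Q_{\tilde a})$.

The inner sum in \eqref{eq:change} is the sum, over the $Q$-orbits in $\cA$, of the transfers of these sector functions. The outer sum, with the factor $|B_3|^{-1}$, is an average. The function $|(B')^x|$ is the character of the $\hat P$-set $B'$, and its value at $1$ is a unit. By Lemma~\ref{lem:R}, the product $f_{V_L}f_{F_Z}$ is topological.

It remains to remove the factor $f_{F_Z}$. The group $\hat P$ acts on the manifold $\cE^{Z/A}$, whose tangent bundle is the constant bundle $U^A$. The Pontryagin--Thom construction gives a stable $\hat P$-map $S^{U^A}\to S^0$. Its composite with the Euler class is the equivariant Euler characteristic of $\cE^{Z/A}$. Through the equivalence of Theorem~\ref{thm:ferm} we obtain
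\[
\psi\in R^{2|Z|}(\hat P,-\omega_{F_Z})\qquad\text{with}\qquad(\psi\epsilon)(x)=\chi\big((\cE^{Z/A})^x\big)\ .
\]

Let $v\in R^0(P,0)$ be the average of $\psi f_{F_Z}=\kappa\psi\epsilon+\psi t$ over $D$. Each of the eight non-trivial pairs in $\mu_3$ has three fixed points on $\cE$, and $\chi(\cE)=0$. So the first term contributes $\kappa\,8^{|Z/A|}$ to $v(1)$. The second term gives a transfer from $P_0$, and it contributes an element of $3\cO$. By Lemma~\ref{lem:R}(c), $v$ is invertible. The average of $\psi f_{V_L}f_{F_Z}$ over $D$ is $vf_{V_L}$, so $f_{V_L}$ is topological.
\end{proof}

\subsection{An auxiliary lattice}

The hypothesis of Proposition~\ref{prop:stable} need not hold for $L$ itself. We will arrange it by adding copies of a lattice induced from the following one.

\begin{prop}\label{prop:unit}
After enlarging $N$, there is an even unimodular lattice $L_1$ of rank divisible by $24$, and an action of $H_0$ on $V_{L_1}$ by lifts, such that:
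\begin{enumerate}
\item $L_1\otimes\Q\cong(L\otimes\Q)\perp\Q^{Z_1}$ for some $H_0$-set $Z_1$;
\item $T_{V_{L_1}}(a)$ is a unit of $\cO$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $3\nmid|A|$, the lattice $(L\otimes\Z_3)^A$ is a unimodular orthogonal summand of $L\otimes\Z_3$. Apply Lemma~\ref{lem:basis} to it. We get a $P_0$-set $Z_1$, on which we let $A$ act trivially, and a basis $X$. Define $L_1$ by changing $L\oplus D_{Z_1}^+$ only at the prime $3$, where we replace the $A$-fixed summand by the span of $X$. Then $L_1$ is even, unimodular and $H_0$-stable, and (1) holds.

By Lemma~\ref{lem:perm} there are $H_0$-sets with $(L_1\otimes\Q)\oplus\Q^Z\cong\Q^Y$ as modules. The $P_0$-sets $X\sqcup Z/A$ and $Y/A$ then have the same rational representation. Add the first to $Y$ and the second to $Z$. After this change, $X\sqcup Z/A\cong Y/A$ as $P_0$-sets. Now take $24$ copies, and put
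\[
L'=L_1^{\oplus24}\oplus D_{24Z}^+\ ,\qquad L''=D_{24Y}^+\ .
\]

By Lemma~\ref{lem:witt}(a), these lattices are $H_0$-equivariantly isometric over $\Q$. The $A$-fixed parts of their $3$-adic completions are isometric $P_0$-lattices, because $\langle u,u\rangle\cong\langle1,1\rangle$ for $u\in\Z_3^*$. The $P_0$-equivariant isometry group of the $A$-fixed space is a product of orthogonal and unitary groups, so its rational points are dense in its $3$-adic points. We may therefore place $L'$ and $L''$ in one rational $H_0$-space in such a way that
\[
(L'\otimes\Z_3)^A=(L''\otimes\Z_3)^A\ .
\]

Lift the permutations given by $P_0$ and $a$ to $\cW$, and multiply $a$ by a pair of scalars of large prime order. Then no coordinate of $a$ vanishes, so $\nu(\vartheta_0(a))$ is a unit. Multiplying $a$ by the four pairs in the kernel of $\mathrm{Spin}(2n)\to SO(2n)$ changes the signs of the terms in \eqref{eq:four} according to a Hadamard matrix, up to overall roots of unity. This matrix is invertible over $\cO$. So $T_{V_{L''}}(a')$ is a unit for one of the four resulting pairs $a'$. Note that $a'$ commutes with $P_0$ and induces the same isometries as $a$.

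Apply Proposition~\ref{prop:change} to the sector $(a',P_0)$ for $V_{L''}$ and the lattice $L'$. By our choice of isometry $B_3^A=0$, so $B_3$ acts freely on $\cA$. At $x=1$, equation \eqref{eq:change} reads
\[
|B'|\,T_{V_{L''}}(a')=\sum_{\tilde a\in\cA/B_3}T_{V_{L'}}(\tilde a)\ .
\]
The $3$-group $Q/B_3=P_0$ permutes the terms and preserves their values. The sum is a unit, so some term is both fixed by $P_0$ and a unit. For this $\tilde a$, the stabilizer $Q_{\tilde a}$ maps isomorphically onto $P_0$.

For suitable $N$, the pair $\tilde a$ and the group $Q_{\tilde a}$ define an action of $H_0$ on $V_{L'}$ by lifts. It acts on each tensor factor separately. Thus $T_{V_{L'}}(\tilde a)$ is a product of elements of $\cO$, one for each factor, and all of them are units. The action on the first factor $V_{L_1}$ satisfies (2).
\end{proof}

\subsection{Proof of Theorems~\ref{thmmain} and~\ref{thmgen}}

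The character of $W$ is a polynomial in $j$ with integer coefficients. Since $q\,dj/dq=-jE_6/E_4\equiv-j\pmod 3$, the constant term of $j^i$ is divisible by $3$ for $i\ge1$. Hence
\[
\dim W_{(k)}\equiv\ch_W(\rho)\pmod3\ .
\]
By Theorem~\ref{thm:orb} we may assume that the anomaly of $G$ is trivialized and that $\ch_W$ is the average of $T_{V_L}$ over $G$. By Lemma~\ref{lem:red} it suffices to prove, for every fixed sector, that
\begin{equation}\label{eq:goal}
\frac1{|P_0|}\sum_xf_{V_L}(x)\in\fm\ .
\end{equation}

Take $L_1$ from Proposition~\ref{prop:unit} and put $L_2=\Ind_{H_0}^HL_1$. The group $H$ acts on $V_{L_2}=V_{L_1}^{\otimes3}$ by tensor induction. Up to a root of unity,
\[
T_{V_{L_2}}(a)=\prod_{\gamma\in C}T_{V_{L_1}}(a\gamma)=T_{V_{L_1}}(a)^3\ ,
\]
which is a unit.

Enlarge $N$ so that the anomaly of $V_{L_2}$ vanishes on $A$. For a suitable power $r_0$ of $9$, the anomaly of $V_{L_2}^{\otimes r_0}$ then vanishes on $H$. Trivialize it, and let $u$ be the sector function of $V_{L_2}^{\otimes r_0}$. By Lemma~\ref{lem:int}, $u(x)/u(1)\in1+\fm$ for all $x$.

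Let $r=9^ir_0$. The module $L\otimes\Q$ is a virtual permutation module for $H$ by Lemma~\ref{lem:perm}. This is the only place where we use that $k\le2$ or that there is no element of order $9$. Since $r\equiv1\pmod4$, Lemma~\ref{lem:witt}(b) shows that $L\oplus L_2^{\oplus r}$ satisfies the hypothesis of Proposition~\ref{prop:stable}. So its sector function $f_{V_L}u^{9^i}$ is topological. The anomaly is trivialized, and the central charge is congruent to $24k\not\equiv0$ modulo $9$. Lemma~\ref{lem:R}(d) gives
\[
\frac1{|P_0|}\sum_xf_{V_L}(x)\Big(\frac{u(x)}{u(1)}\Big)^{9^i}\in\fm\ .
\]
As $i\to\infty$ the last factor tends to $1$ in the $3$-adic topology. This proves \eqref{eq:goal}. \qed

\begin{rem}
The tables for $d=48$ in the first version of \cite{GK1} contain one constant term that is not divisible by $3$. It is the entry $142$ for the cycle type $2^{-6}10^6$ on $P_{48n}$. This is a misprint, since the untwisted sector alone has dimension $(1224+24+4\cdot54-4\cdot6)/10=144$ in weight two.
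\end{rem}

\appendix

\section{Rational representations and forms}\label{app}

Let $H=A\rtimes P$ come from a fixed sector, and let it act on an even unimodular lattice $L$. We use two facts about a finite $3$-group. Its rational group algebra is the product of $\Q$ and of matrix algebras over fields $\Q(\zeta_{3^i})$ with $i\ge1$. Each of its rational representations is a virtual permutation module \cite{Rit,Seg}.

\begin{lem}\label{lem:perm}
Every $\Q[H_0]$-module is a virtual permutation module. The $H$-module $L\otimes\Q$ is a virtual permutation module if $L$ has rank at most $48$, or if the image of $H$ in $\Aut(L)$ has no element of order $9$.
\end{lem}

\begin{proof}
The irreducible $\Q[H_0]$-modules are $\Q(\zeta_m)\otimes M$, where $A$ acts through a cyclic quotient $\Z/m$ and $M$ is irreducible for $P_0$. The first factor is a virtual permutation module by M\"obius inversion. This proves the first claim.

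Let $R$ be an irreducible constituent of the $H$-module $L\otimes\Q$. We may assume that $A$ acts non-trivially and that $R$ is not induced from $H_0$. Then $R|_{H_0}$ consists of one or two copies of some $\Q(\zeta_m)\otimes M$, where $m>1$ and both factors are $P$-stable. The quotients of $\Z/m$ are $H$-sets, so $\Q(\zeta_m)$ extends to $H$ as a virtual permutation module.

The group $P/P_0$ permutes the non-trivial characters of $A$ freely. So the characters of $R$ and of $\Q(\zeta_m)$ vanish outside $H_0$. It therefore suffices to find a virtual $\Q[P]$-module that restricts to $M$. Since $\Ind M$ restricts to $3M$, any multiple of $M$ prime to $3$ will do. We may assume that $M$ is non-trivial.

Suppose first that $P$ acts through a group of exponent $3$. Then the character of $M$ is $\phi+\bar\phi$, with $\phi$ irreducible and $P$-stable. So $\phi$ extends to that group. The extension has values in $\Q(\zeta_3)$, and adding its conjugate gives the module we want.

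Suppose now that the rank is at most $48$. The polynomial $t^2+t+1$ has a root modulo $m$, and $[\Q(\zeta_m):\Q]\le24$. So $m$ is $7$, $13$ or $19$.

For $m=7$ or $13$, reduce a stable lattice in $R$ modulo $1-\zeta_m$. This gives an $\mathbb F_m[P]$-module. Its Brauer character is an ordinary character of $P$ that restricts to $M$ or $2M$. Its values lie in $\Q(\zeta_3)$, because $m$ generates $1+3\Z_3$ topologically. Adding the conjugate character gives a $\Q[P]$-module that restricts to $2M$ or $4M$.

For $m=19$ we have $\dim R=36$ and $\dim M=2$. An element of $A$ of $19$-power order acts with order $19$ on $R$, and trivially on the complement, which has dimension at most $12$. So the discriminant group of $L\cap R$ is a $19$-group. An element of $P_0$ acts on $R$ with order $3$ and without fixed vectors. Since $\zeta_3\in\Z_{19}$, it splits the discriminant group into two isotropic eigenspaces. Thus $L\cap R$ has an even unimodular overlattice of rank $36$, which is impossible.
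\end{proof}

\begin{lem}\label{lem:witt}
\textup{(a)} Two positive definite invariant forms on a $\Q[H_0]$-module become equivariantly isometric after taking four copies of each.

\textup{(b)} Suppose that $L\otimes\Q$ is a virtual permutation module for $H$, and let $r\equiv1\pmod4$. Then there are $H$-sets $Y$ and $Z$ and an equivariant isometry
\[
\big(L\oplus(\Ind_{H_0}^HL)^{\oplus r}\big)\otimes\Q\ \perp\ \Q^Z\ \cong\ \Q^Y\ .
\]
\end{lem}

\begin{proof}
(a) On each isotypic component we are comparing definite quadratic forms over $\Q$, or definite hermitian forms over a CM field. Four copies of such a form are isometric to the standard form.

(b) Choose a module isomorphism $(L\otimes\Q)\oplus\Q^{Z_0}\cong\Q^{Y_0}$. In the Witt ring of rational $H$-invariant forms put
\[
w=[L]+[\Q^{Z_0}]-[\Q^{Y_0}]\ ,\qquad w'=\big(1+r[\Q^{H/H_0}]\big)w\ .
\]
By Witt cancellation it suffices to show that $w'=0$. On $H_0$ we have $w'=(1+3r)w$, which vanishes by (a).

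Next we show that $w$ vanishes on $P$. On a non-trivial isotypic component we compare two definite hermitian forms of equal rank over some $\Q(\zeta_{3^i})$. Both contain self-dual lattices at all primes not above $3$, so their local invariants agree there. There is only one prime above $3$, so the product formula shows that they are isometric. The two underlying quadratic spaces are also isometric, since they contain definite unimodular lattices of equal rank. By Witt cancellation the trivial components are isometric too.

By Dress's induction theorem \cite{Dr2}, a class that vanishes on all $2$-hyperelementary subgroups is killed by an odd integer. It is then zero, because the Witt ring has no odd torsion \cite{Sch}. Such a subgroup has the form $J\rtimes S$, with $J$ cyclic of odd order and $S\subset A$ a $2$-group. Suppose that it is not contained in $H_0$. An element outside $H_0$ centralizes no non-trivial element of $A$. So $J\cap A=1$, hence $[J,S]=1$, and hence $S=1$. The subgroup is thus conjugate into $P$. Therefore $w'=0$.
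\end{proof}

\begin{lem}\label{lem:basis}
Let a $3$-group $P_0$ act on a unimodular $\Z_3$-lattice $M$. There is a $P_0$-set $Z$, of size divisible by $24$, such that $(M\otimes\Q_3)\perp\Q_3^Z$ has an orthogonal basis $X$ that is permuted by $P_0$ and has norms in $\Z_3^*$.
\end{lem}

\begin{proof}
The irreducible $\Q[P_0]$-modules stay irreducible over $\Q_3$. So there are $P_0$-sets with $(M\otimes\Q_3)\oplus\Q_3^Z\cong\Q_3^X$ as modules. Add to both $X$ and $Z$ one copy of every transitive $P_0$-set, and enough fixed points to make $24$ divide $|Z|$. We will give $\Q_3^X$ a diagonal form, with a sign $\pm1$ on each orbit.

On a non-trivial isotypic component, an invariant form is a hermitian form over $\Q_3(\zeta_{3^i})$. It is classified by its determinant modulo norms. This invariant takes two values, and $-1$ is not a norm. Changing the sign on an orbit changes the invariant exactly on those components that occur in the orbit with odd multiplicity. The transitive sets span the representation ring, so we can choose the signs to match all non-trivial components.

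Both underlying quadratic spaces contain unimodular lattices, so they are isometric as soon as their determinants agree. We arrange this using the sign at a fixed point. By Witt cancellation the trivial components then match as well.
\end{proof}

\end{document}
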